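# Hypoellipticity of left-invariant heat operators on compact groups without form comparability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a left-invariant sub-Laplacian on a compact connected metrizable group. Hou and Saloff-Coste proved that $\partial_t+L$ is hypoelliptic when $c\Delta\le L\le C\Delta$ for a bi-invariant Laplacian $\Delta$ with property (CK∗). We replace the lower bound and (CK∗) by the single condition $t\log\operatorname{Tr}((1+\Delta)e^{-tL})\to0$, which is also necessary under a mild hypothesis. We settle the two regularity classes their theorem left untreated. For arbitrary $L$, we show that (CK∗) gives hypoellipticity on distributions generated by powers of $L$, but in general not on the larger space $\mathcal T'_L$.

## 1. Previous results

Let $G$ be a compact connected metrizable group, possibly infinite-dimensional. Let $L$ be a left-invariant sub-Laplacian with Gaussian semigroup $(\mu_t)$. Property **(CK∗)** says that $\mu_t$ has a continuous density for every $t>0$ and that $t\log\mu_t(e)\to0$ as $t\to0$.

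Bendikov and Saloff-Coste [4], building on [1–3], proved that a *bi-invariant* Laplacian is hypoelliptic, on suitable spaces, if and only if it satisfies (CK∗). Beyond the bi-invariant case, the strongest result I know for distributional solutions is the following. The notation is recalled in §2.

> **Theorem** (Hou–Saloff-Coste [6, Theorem 3.5]). Let $\Delta$ be a bi-invariant Laplacian satisfying (CK∗), and let $c\Delta\le L\le C\Delta$. Then $\partial_t+L$ is $\mathcal T'_{\Delta,L}$–$\mathfrak S$-hypoelliptic for $\mathfrak S=\mathcal C_X^{N,p}$, $\mathcal S_\Delta^{N,p}=\mathcal S_L^{N,p}$ and $\mathcal T_\Delta^{N,p}$.

Their proof does not treat the classes $\mathcal T_L$ and $\mathcal T_{\Delta,L}$ [6, Remark 3.7].

Three other papers are closely related. In [7], boundedness and continuity are proved for local weak solutions, which have locally finite energy. In [8], heat kernel bounds, time-derivative bounds and Harnack inequalities are obtained for certain subelliptic $L$. In [5], a Schauder theory is developed for bi-invariant operators.

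## 2. Definitions and new results

### 2.1 Setting

Write $G=\varprojlim G_\alpha$ with $G_\alpha$ Lie groups, and use normalized Haar measure. A function on $G$ or $\mathbb R\times G$ is *smooth cylindrical* if it is lifted from a smooth function on some $G_\alpha$ or $\mathbb R\times G_\alpha$. For $O$ open, $\mathcal B(O)$ consists of such functions with compact support in $O$. "Distribution" means Bruhat distribution, that is, an element of $\mathcal B'$.

A *sub-Laplacian* is an operator $P=-\sum_iY_i^2$, where the $Y_i$ are left-invariant vector fields and only finitely many have nonzero image on each $G_\alpha$. It is a *Laplacian* if $(Y_i)$ can be chosen to be a projective basis, meaning that these nonzero images form a basis of the Lie algebra of each $G_\alpha$.

Put $\nabla_Pf=(Y_if)_i\in\ell^2$. We write $P\le P'$ if $|\nabla_Pf|\le|\nabla_{P'}f|$ pointwise for $f\in\mathcal B(G)$. This is equivalent to the inequality between the Dirichlet forms [6, Appendix]. Throughout,
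$$Q=\partial_t+L,\qquad H_tf(x)=e^{-tL}f(x)=\int f(xy)\,d\mu_t(y).$$

Let $\mathcal P$ be a finite set of sub-Laplacians. A *word* in $\mathcal P$ is a finite composition of letters $\nabla_P$ (weight 1) and $P$ (weight 2), with $P\in\mathcal P$. Letters act componentwise, so words take scalar functions to $\ell^2$-valued functions. The weight of $W$ is $|W|$. The identity is the empty word.

**Regularity classes.** Let $N,p\in\mathbb N\cup\{\infty\}$. A distribution $u$ is *of class $\mathfrak S$ on $O$* if $\partial_t^aWu$ is a continuous ($\ell^2$-valued) function on $O$ for every integer $0\le a\le p$ and every defining operator $W$ in this table.

| Class $\mathfrak S$ | Defining operators |
|---|---|
| $\mathcal C^{0,p}$ | the identity |
| $\mathcal C_X^{N,p}$ | $X_{i_1}\cdots X_{i_k}$, $0\le k\le N$ |
| $\mathcal S_P^{N,p}$ | $\nabla_P^k$, $0\le k\le N$ |
| $\mathcal T_{\mathcal P}^{N,p}$ | words in $\mathcal P$ of weight at most $N$ |

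As in [6], $X$ is a *special* projective basis with $\Delta=-\sum X_i^2$. We use only that $\operatorname{Ad}(y)X_i=\sum_{j\in J(i)}a_{ij}(y)X_j$, with $J(i)$ finite and $a_{ij}$ continuous.

**Distributions.** Fix an open interval $I$.

- $\mathcal T'_{\mathcal P}$ consists of the distributions $U$ on $I\times G$ such that, for each $J\Subset I$, there are $C,N$ with
$$|U(\phi)|\le C\max_{a,|W|\le N}\|\partial_t^aW\phi\|_\infty\qquad(\phi\in\mathcal B(J\times G)).$$
- $\mathcal D'_L$ consists of the distributions that, on each $J\times G$ with $J\Subset I$, are finite sums $\sum\partial_t^aL^jm_{aj}$ with finite signed measures $m_{aj}$.

We call $Q$ *$\mathfrak A$–$\mathfrak S$-hypoelliptic* if every $U\in\mathfrak A$ is of class $\mathfrak S$ on every open set where $QU$ is. In the setting of [6], these definitions agree with those given there (see §3.1).

### 2.2 Results

**Theorem 1.** Let $\Delta$ be a bi-invariant Laplacian and let $L\le C_0\Delta$ be a sub-Laplacian, possibly degenerate. Assume
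$$\lim_{t\to0}t\log\operatorname{Tr}\big((1+\Delta)e^{-tL}\big)=0.\tag{H}$$

(a) For all $N,p$, the operator $Q$ is $\mathcal T'_{\Delta,L}$–$\mathfrak S$-hypoelliptic for
$$\mathfrak S=\mathcal C_X^{N,p},\quad\mathcal S_\Delta^{N,p},\quad\mathcal T_\Delta^{N,p},\quad\mathcal T_{\Delta,L}^{N,p}.$$

(b) Suppose also that, for some $r$, the Hörmander-type condition
$$|\nabla_\Delta f|\le C\sum_{k=1}^r|\nabla_L^kf|\qquad(f\in\mathcal B(G))\tag{R}$$
holds. Then $\mathfrak S$ may also be $\mathcal S_L^{\infty,p}$ or $\mathcal T_L^{\infty,p}$. If $r=1$, it may be $\mathcal S_L^{N,p}$ or $\mathcal T_L^{N,p}$ for any $N$.

By Lemma 6 below, (H) holds exactly when $L$ satisfies (CK∗) together with a superlogarithmic estimate of Morimoto's type [10]: for every $\varepsilon>0$,
$$\|\log(1+\Delta)f\|_2^2\le\varepsilon\langle Lf,f\rangle+C_\varepsilon\|f\|_2^2.\tag{M}$$

The hypotheses of [6] imply (H), and (R) with $r=1$. So Theorem 1 contains the theorem of [6] and settles both classes left untreated there. Any subelliptic bound $\Delta^\gamma\le C(1+L)$ with $\gamma>0$, as studied in [8], also implies (M).

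The next two theorems involve no bi-invariant operator.

**Theorem 2.** If $L$ is any sub-Laplacian satisfying (CK∗), then $Q$ is $\mathcal D'_L$–$\mathcal C^{0,p}$-hypoelliptic for every $p$.

For a word $W$, put $h_W(t)=\|W\mu_t\|_2\in[0,\infty]$. Call $W$ *tame* if $h_W(t)<\infty$ for all $t>0$ and $t\log^+h_W(t)\to0$ as $t\to0$.

Call a class *stable* if, for each defining operator $W$, there are finitely many defining operators $W_i$ with
$$\|WH_tf\|_\infty\le C\max_i\|W_if\|_\infty\qquad(t>0,\ f\in\mathcal B(G)).$$

**Theorem 3.** Let $L\in\mathcal P$, and suppose all words in $\mathcal P$ are tame.

(a) Every $U\in\mathcal T'_{\mathcal P}$ is of class $\mathcal T_{\mathcal P}^{\infty,\infty}$ on every open set where $QU=0$.

(b) $Q$ is $\mathcal T'_{\mathcal P}$–$\mathfrak S$-hypoelliptic for every stable class $\mathfrak S\supset\mathcal T_{\mathcal P}^{\infty,\infty}$.

For the converses we assume
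$$\Delta_0\le L\quad\text{for some nonzero bi-invariant sub-Laplacian }\Delta_0.\tag{P}$$
This holds in the setting of [6]. It also holds for $L-\partial_\theta^2$ on $\mathbb T\times G$, whatever $L$ is.

**Theorem 4.** Assume (P).

(a) If $L\le C_0\Delta$ and the conclusion of Theorem 1 holds for one of the listed classes, then (H) holds.

(b) The conclusion of Theorem 2 implies (CK∗).

(c) Conclusion (a) of Theorem 3 implies that all words in $\mathcal P$ are tame.

I do not know whether (P) can be removed. Part (b) parallels the necessary conditions in [2, 4] and is included for completeness.

The last theorem gives an explicit threshold. On $G=\mathbb T\times\prod_{n\ge1}SU(2)$, let $X_n,Y_n,Z_n$ be the standard fields on the $n$-th factor, with $[X_n,Y_n]=Z_n$ and cyclically. For $0\le c_n\le n\le a_n$, put
$$L=-\partial_\theta^2-\sum_n\big(a_n^2X_n^2+n^2Y_n^2+c_n^2Z_n^2\big).$$

**Theorem 5.** This operator always satisfies (CK∗).

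(a) If $\log a_n=o(n)$, then $Q$ is $\mathcal T'_L$–$\mathcal T_L^{\infty,\infty}$-hypoelliptic.

(b) Otherwise, some time-independent $U\in\mathcal T'_L$ satisfies $LU=0$ on an open set on which it is not continuous.

On functions of one $SU(2)$ factor, a bi-invariant Laplacian is a multiple of the Casimir operator. So if $\inf c_n/a_n=0$, this $L$ is comparable to no bi-invariant Laplacian. Part (b) shows that $\mathcal D'_L$ cannot be replaced by $\mathcal T'_L$ in Theorem 2, even for Laplacians.

Applied to time-independent distributions, Theorems 1–3 give the corresponding statements for $L$ itself.

As in [4, 6], we follow the strategy of Kusuoka and Stroock [9] and deduce hypoellipticity from off-diagonal heat kernel bounds. The main new ingredients are Proposition 7, which obtains these bounds without centrality, and the dimension-free commutator estimate of Lemma 9.

## 3. Preliminaries

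### 3.1 Three elementary facts

**Leibniz rule.** Let $\psi\in\mathcal B$. The sum in
$$P(\psi u)=\psi Pu+uP\psi-2\sum_i(Y_i\psi)Y_iu$$
is finite. By induction, $\partial_t^aW(\psi u)$ is a finite sum of terms $\psi'\,T\partial_t^{a'}W'u$. Here $\psi'$ is a derivative of $\psi$, $a'\le a$, and $T$ is a constant bounded operator built from inserting and selecting coordinates. The word $W'$ is obtained from $W$ by deleting letters or replacing $P$ by $\nabla_P$. Thus multiplication by $\psi$ preserves each class in the table.

**Approximation.** Let $\rho_j\in\mathcal B(\mathbb R\times G)$ be a nonnegative approximate identity with shrinking supports. Left convolution $u\mapsto\rho_j\star u$ produces smooth cylindrical functions and commutes with $\partial_t^aW$. Hence a compactly supported $u$ of class $\mathfrak S$ is the limit of $\rho_j\star u\in\mathcal B$ in each defining seminorm $\|\partial_t^aW\cdot\|_\infty$. Conversely, any such limit is of class $\mathfrak S$.

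It follows that $u$ is of class $\mathfrak S$ on $O$ exactly when every $\psi u$, $\psi\in\mathcal B(O)$, lies in the corresponding completion of $\mathcal B$. This is the formulation used in [6].

**Factorization** (compare [6, Lemma 6.1]). Suppose $W,W'$ are left-invariant vector-valued differential operators with $|Wf|\le C|W'f|$ pointwise on $\mathcal B(G)$. The map $W'f(e)\mapsto Wf(e)$ extends to a bounded operator $T$. By left invariance, $W=TW'$ on $\mathcal B(G)$.

Constant operators pass through letters: $PT=TP$ and $\nabla_PT=(1\otimes T)\nabla_P$. Such identities can therefore be substituted inside words. In particular, $L\le C_0\Delta$ gives $\nabla_L=T\nabla_\Delta$. Since $\Delta$ commutes with all letters, our seminorms for $\mathcal T_{\Delta,L}^{N,p}$ are then equivalent to those of [6].

### 3.2 Spectral formulas

By the Peter–Weyl theorem, real $L^2(G)$ is an orthogonal sum of finite-dimensional bi-invariant *blocks* $\mathcal M\subset\mathcal B(G)$. Left-invariant vector fields preserve each block, and bi-invariant sub-Laplacians act on it as scalars. Choose an orthonormal basis $(\phi_n)$ adapted to the blocks, with $L\phi_n=\lambda_n\phi_n$. When $\Delta$ is given, write $\Delta\phi_n=\kappa_n\phi_n$.

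Let $\mu_t^{\mathcal M}$ be the component of $\mu_t$ in $\mathcal M$. The kernel of $H_t$ on $\mathcal M$ is
$$\mu_t^{\mathcal M}(z^{-1}x)=\sum_{\phi_n\in\mathcal M}e^{-t\lambda_n}\phi_n(x)\phi_n(z).$$
Apply $W$ in $x$ and Parseval's identity in $z$. For every $x$, this gives
$$\|W\mu_t^{\mathcal M}\|_2^2=\sum_{\phi_n\in\mathcal M}e^{-2t\lambda_n}|W\phi_n(x)|^2.\tag{1}$$
Consequently
$$h_W(t)^2=\sum_ne^{-2t\lambda_n}\|W\phi_n\|_2^2,\qquad\|W\phi_n\|_\infty\le e^{t\lambda_n}h_W(t).\tag{2}$$

In particular, $h_W$ is nonincreasing. Since $\mu_{2t}=\mu_t*\mu_t$ and $\mu_{2t}(e)=h_1(t)^2$, property (CK∗) says exactly that the identity is tame.

Put
$$\mathcal W_0=\{L^m,\ \nabla_LL^m:\ m\ge0\}.$$
For $W\in\mathcal W_0$ we have $\|W\phi_n\|_2^2=\lambda_n^{|W|}$, so $h_W(t)\le Ct^{-|W|/2}h_1(t/2)$. Thus (CK∗) makes every member of $\mathcal W_0$ tame.

**Lemma 6.** Condition (H) is equivalent to (CK∗) for $L$ together with (M). If $L\le C_0\Delta$, then (H) implies that all words in $\{\Delta,L\}$ are tame.

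*Proof.* The trace in (H) is $\Theta(t)=\sum(1+\kappa_n)e^{-t\lambda_n}$. Condition (M) is equivalent to
$$\log(1+\kappa_n)\le\varepsilon\sqrt{\lambda_n}+C'_\varepsilon\quad\text{for all $n$ and all }\varepsilon>0.$$

Assume (H). Then (CK∗) is immediate, and $\log(1+\kappa_n)\le t\lambda_n+\varepsilon/t$ for $t\le t_\varepsilon$. Taking $t=\min(t_\varepsilon,\sqrt{\varepsilon/\lambda_n})$ gives (M).

Conversely, (M) gives $\Theta(t)\le e^{C'_\varepsilon+\varepsilon^2/(2t)}\sum e^{-t\lambda_n/2}$. Together with (CK∗), this yields (H).

Finally, let $L\le C_0\Delta$. On a block where $\Delta=\kappa$, a letter of weight $j$ has $L^2$ operator norm at most $C\kappa^{j/2}$. So for $N=\max(|W|,1)$,
$$h_W(t)^2\le C\sum(1+\kappa_n)^Ne^{-2t\lambda_n}\le C\,\Theta(2t/N)^N.\qquad\square$$

Under the hypotheses of [6] we have $\lambda_n\ge c\kappa_n$. Hence $\Theta(t)\le Ct^{-1}\operatorname{Tr}e^{-ct\Delta/2}$ for $t\le1$, and (H) holds.

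### 3.3 The fundamental solution

Being an average of right translations, $H_r$ is bounded on each $C^k(G_\alpha)$, uniformly in $r$. For smooth cylindrical $\phi$ vanishing for large $t$, the function
$$E^*\phi(t)=\int_0^\infty H_r\phi(t+r)\,dr$$
is therefore of the same kind. The operator $E^*$ is a two-sided inverse of $Q^*=-\partial_t+L$ on these functions.

For a distribution $R$ whose support is bounded below in time, define $ER(\phi)=R(E^*\phi)$. Then $EQR=QER=R$. The operator $E$ takes Radon measures with such support to Radon measures. On continuous functions it is given by $Ef(t)=\int_0^\infty H_rf(t-r)\,dr$.

## 4. Off-diagonal bounds

In §§4–5, $\mathcal W$ denotes either $\mathcal W_0$ or the set of all words in some $\mathcal P\ni L$. **We assume that every member of $\mathcal W$ is tame.**

By (2), the series
$$p_t(x,y)=\mu_t(y^{-1}x)=\sum_ne^{-t\lambda_n}\phi_n(x)\phi_n(y)$$
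converges absolutely and uniformly for $t\ge t_0>0$. It still does so after applying $\partial_t^aW'_xW_y$ with $W,W'\in\mathcal W$. This justifies the integrations by parts below.

**Proposition 7.** Let $W,W'\in\mathcal W$, let $a\ge0$, and let $V$ be a neighborhood of $e$. There are $c,C>0$ such that
$$|\partial_t^aW'_xW_y\,p_t(x,y)|\le Ce^{-c/t}\qquad(0<t\le1,\ x^{-1}y\notin V).$$

*Proof.* Call $W$ *good* if, for every neighborhood $V$ of $e$, there are $c,C>0$ with $\|W\mu_t\|_{L^2(G\setminus V)}\le Ce^{-c/t}$ for $t\le1$.

*Step 1: the identity is good.* We use the standard exponential moment argument. Choose $\psi\in\mathcal B(G)$ with $\psi(e)=0$ and $\psi\ge1$ off $V$. There is $K>0$ such that, for $\beta\ge1$,
$$-Le^{\beta\psi}=(\beta^2|\nabla_L\psi|^2-\beta L\psi)e^{\beta\psi}\le K\beta^2e^{\beta\psi}.$$
Gronwall's inequality gives $\int e^{\beta\psi}d\mu_t\le e^{K\beta^2t}$. Taking $\beta=1/(2Kt)$, we get $\mu_t(G\setminus V)\le e^{-1/(4Kt)}$ for small $t$. Since $\|\mu_t\|_\infty\le h_1(t/2)^2=e^{o(1/t)}$, the identity is good.

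*Step 2: every member of $\mathcal W$ is good.* Suppose $W$ is good, let $P\in\mathcal P$, and put $u=W\mu_t$. In the case $\mathcal W=\mathcal W_0$, take only $W=L^m$ and $P=L$.

Choose a nonnegative $\chi\in\mathcal B(G)$ equal to $1$ off $V$ and to $0$ on an open neighborhood $V'$ of $e$. One integration by parts in each line gives
$$\int\chi|\nabla_Pu|^2\le C\|u\|_{L^2(G\setminus V')}\big(\|Pu\|_2+\|\nabla_Pu\|_2\big),$$
$$\int\chi|Pu|^2\le C\|\nabla_Pu\|_{L^2(G\setminus V')}\big(\|Pu\|_2+\|\nabla_PPu\|_2\big).$$
By tameness, the factors in parentheses are at most $e^{o(1/t)}$. The first inequality, valid for every $V$, shows that $\nabla_PW$ is good. The second then shows that $PW$ is good. Induction completes this step.

*Step 3: pointwise bounds.* The semigroup property gives
$$W'_xW_y\,p_t(x,y)=\int(W'\mu_{t/2})(z^{-1}x)\otimes(W\mu_{t/2})(z^{-1}y)\,dz.$$
Choose a neighborhood $V_1$ of $e$ with $V_1^{-1}V_1\subset V$. If $x^{-1}y\notin V$, then for each $z$ at least one of $z^{-1}x$, $z^{-1}y$ lies outside $V_1$. So the integral has norm at most
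$$\|W'\mu_{t/2}\|_{L^2(G\setminus V_1)}\,h_W(t/2)+h_{W'}(t/2)\,\|W\mu_{t/2}\|_{L^2(G\setminus V_1)}\le Ce^{-c/t}.$$
For time derivatives, replace $W$ by $WL^a\in\mathcal W$. $\square$

## 5. Localization and proof of Theorem 3

**Proposition 8.** Let $U$ be a distribution on an open set $O$, and put $F=QU$.

- If $\mathcal W$ is the set of all words in $\mathcal P$, assume that $U$ is the restriction of an element of $\mathcal T'_{\mathcal P}$.
- If $\mathcal W=\mathcal W_0$, assume that $U$ is a finite sum of time derivatives of Radon measures.

Let $\eta\in\mathcal B(O)$ equal $1$ on an open set $O'$. Then $\partial_t^bW'\big(U-E(\eta F)\big)$ is continuous on $O'$ for all $b\ge0$ and $W'\in\mathcal W$.

*Proof.* Put $R=Q(\eta U)-\eta F$. Then $\eta U=E(\eta F)+ER$, so we must study $ER$ on $O'$. Writing $L=-\sum Y_i^2$, we have
$$R(\phi)=U\Big(2\sum_i(Y_i\eta)Y_i\phi-\phi\,Q^*\eta\Big).$$
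The coefficients $Y_i\eta$ and $Q^*\eta$ are supported in the compact set $S=\operatorname{supp}\eta\setminus O'$. In both cases the Leibniz rule gives, for every smooth cylindrical $\phi$,
$$|R(\phi)|\le C\max_{(a,W)}\ \sup_S|\partial_t^aW\phi|,\tag{3}$$
where the maximum is over a fixed finite subset of $\mathbb N\times\mathcal W$.

Choose $\zeta\in C^\infty(\mathbb R)$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Define
$$v_j(s,x)=\sum_n\phi_n(x)\,R\Big((t,y)\mapsto\zeta(2^j(s-t))\,e^{-\lambda_n(s-t)}\phi_n(y)\Big).$$
By (2) and (3), this series converges uniformly after applying any $\partial_s^bW'_x$. Thus $\partial_s^bW'v_j$ is continuous.

The same estimates show that, for $\phi\in\mathcal B(\mathbb R\times G)$,
$$\int v_j\phi=R\Big(t\mapsto\int_0^\infty\zeta(2^jr)H_r\phi(t+r)\,dr\Big).$$
The argument of $R$ converges to $E^*\phi$ in $C^\infty(\mathbb R\times G_\alpha)$, where $\phi$ is lifted from $\mathbb R\times G_\alpha$. Hence $v_j\to ER$ as distributions.

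Put $\zeta_j(r)=\zeta(2^{j+1}r)-\zeta(2^jr)$, which is supported in $[2^{-j-1},2^{1-j}]$. Pair $\partial_s^bW'(v_{j+1}-v_j)(s,x)$ with a unit vector of $\ell^2$, apply (3) to the partial sums of the series, and pass to the limit. This gives
$$|\partial_s^bW'(v_{j+1}-v_j)(s,x)|\le C\max_{(a,W)}\sup_{(t,y)\in S}\big|\partial_s^b\partial_t^aW'_xW_y[\zeta_j(s-t)p_{s-t}(x,y)]\big|.$$

Let $(s,x)$ range over a compact subset of $O'$, and $(t,y)$ over $S$. The pairs $(s-t,x^{-1}y)$ form a compact set that misses $(0,e)$. So there is a neighborhood $V$ of $e$ such that, for large $j$, the condition $s-t\in\operatorname{supp}\zeta_j$ forces $x^{-1}y\notin V$.

By Proposition 7, the right side is then at most $C2^{Cj}e^{-c2^j}$. This is summable in $j$, so $\partial_s^bW'v_j$ converges locally uniformly on $O'$. Its limit is $\partial_s^bW'ER$. $\square$

**Proof of Theorem 3.** Part (a) is Proposition 8 with $F=0$.

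For (b), let $F=QU$ be of class $\mathfrak S$ on $O$. Choose $\eta\in\mathcal B(O)$ equal to $1$ near a given point. By §3.1, $\eta F$ is the limit, in the seminorms of $\mathfrak S$, of functions $f_j\in\mathcal B(J\times G)$, with $J$ a fixed bounded interval. Stability gives
$$\|\partial_t^aWE(f_j-f_l)\|_\infty\le C|J|\max_i\|\partial_t^aW_i(f_j-f_l)\|_\infty.$$
Thus $E(\eta F)$ is of class $\mathfrak S$. By Proposition 8, $U-E(\eta F)$ is of class $\mathcal T_{\mathcal P}^{\infty,\infty}\subset\mathfrak S$ near the given point. $\square$

## 6. A commutator estimate and proof of Theorem 1

In this section $\nabla=\nabla_\Delta$. The difficulty with $\mathcal T_L$ and $\mathcal T_{\Delta,L}$ is that $L$ does not commute with $\nabla$. The commutator has order two, but its coefficients involve structure constants that may be unbounded. One further derivative absorbs them.

**Lemma 9.** If $\Delta$ is a bi-invariant Laplacian and $L\le C_0\Delta$, then pointwise
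$$|L\nabla f-\nabla Lf|\le4C_0\,|\nabla^3f|\qquad(f\in\mathcal B(G)).$$

*Proof.* We may work on a Lie quotient. There $\Delta=-\sum X_i^2$, with $(X_i)$ orthonormal for an Ad-invariant inner product. Neither side of the inequality depends on the orthonormal basis. Choose one adapted to the orthogonal decomposition of the Lie algebra into its center and simple ideals.

Write $[X_i,X_j]=\sum_kc_{ijk}X_k$. The array $c_{ijk}$ is totally antisymmetric. On each simple ideal the Killing form is a multiple of the inner product, so
$$\sum_{i,k}c_{ijk}c_{ij'k}=\gamma_j\delta_{jj'},\qquad\text{and}\qquad c_{ijk}\ne0\ \Longrightarrow\ \gamma_j=\gamma_k>0.\tag{4}$$

Write $L=-\sum a_{im}X_iX_m$, where $A=(a_{im})$ is symmetric and $0\le A\le C_0$. Fix $x$ and put $B_{mk}=(X_mX_k+X_kX_m)f(x)$. Then
$$[L,X_j]f(x)=-\sum_{i,k}c_{ijk}(AB)_{ik}.$$

By (4), the arrays $(c_{ijk}/\sqrt{\gamma_j})_{i,k}$ with $\gamma_j>0$ are orthonormal. The last sum is the inner product of the $j$-th array with $(\sqrt{\gamma_k}(AB)_{ik})_{i,k}$, and it vanishes if $\gamma_j=0$. Bessel's inequality gives
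$$\sum_j|[L,X_j]f(x)|^2\le\sum_{i,k}\gamma_k(AB)_{ik}^2\le C_0^2\sum_{m,k}\gamma_kB_{mk}^2.$$
Using (4) again,
$$\sum_{m,k}\gamma_kB_{mk}^2=\sum_{m,p,q}\Big(\sum_kc_{pqk}B_{mk}\Big)^2=\sum_{m,p,q}\big|(X_m[X_p,X_q]+[X_p,X_q]X_m)f(x)\big|^2.$$
The last array is a signed sum of four index permutations of $\nabla^3f(x)$. Its norm is therefore at most $4|\nabla^3f(x)|$. $\square$

**Proof of Theorem 1.** By Lemma 6, all words in $\{\Delta,L\}$ are tame. Each listed class contains $\mathcal T_{\Delta,L}^{\infty,\infty}$. By Theorem 3, it remains to prove stability.

Let $R_yf(x)=f(xy)$. For a left-invariant field $Z$ we have $ZR_yf=R_y\big((\operatorname{Ad}(y^{-1})Z)f\big)$. For a special basis, this expresses $X_{i_1}\cdots X_{i_k}R_yf$ as a fixed finite combination of terms $R_yX_{j_1}\cdots X_{j_k}f$, with coefficients bounded in $y$. Integrating against $\mu_t$ shows that $\mathcal C_X^{N,p}$ is stable.

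Since $\operatorname{Ad}(y)$ is orthogonal, we also have $|\nabla^kR_yf|=R_y|\nabla^kf|$, an observation from [3, 4]. As $H_t$ commutes with $L$ and $\Delta$, it follows that
$$\|\nabla^kL^m\Delta^bH_tf\|_\infty\le\|\nabla^kL^m\Delta^bf\|_\infty.\tag{5}$$
So $\mathcal S_\Delta^{N,p}$ and $\mathcal T_\Delta^{N,p}$ are stable.

By Lemma 9 and factorization, there are constant bounded operators $T_1,T_2$ with
$$\nabla_L=T_1\nabla,\qquad L\nabla=\nabla L+T_2\nabla^3.$$
Both identities preserve weight. In any word $W$, eliminate $\nabla_L$ using the first identity, and move every $\Delta$ to the right. Then apply the second identity repeatedly. Each resulting term has either fewer letters $L$, or the same number with one of them moved to the right. The process therefore terminates, and gives
$$W=\sum_{k+2m+2b=|W|}T_{kmb}\,\nabla^kL^m\Delta^b\tag{6}$$
with bounded $T_{kmb}$. By (5) and (6), $\mathcal T_{\Delta,L}^{N,p}$ is stable. This proves (a).

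If $W$ is a word in $\{L\}$, only $b=0$ occurs in (6). If $W=\nabla_L^k$, only $m=b=0$ occurs. Condition (R) and factorization give
$$|\nabla^kL^mf|\le C\sum_{j\le rk}|\nabla_L^jL^mf|.$$
Together with (5) and (6), this bounds $\|WH_tf\|_\infty$ by seminorms of $f$ of the same type, of weight at most $r|W|$. Hence $\mathcal S_L^{N,p}$ and $\mathcal T_L^{N,p}$ are stable when $N=\infty$ or $r=1$. This proves (b). $\square$

## 7. Proof of Theorem 2

Multiplying an element of $\mathcal D'_L$ by a cutoff introduces words that need not be tame. We first remove the powers of $L$ by a local $L^1$ interpolation inequality. It holds for every sub-Laplacian.

**Lemma 10.** Let $O_1\Subset O_2\Subset\mathbb R\times G$ be open and let $k\ge1$. There is $C$ such that, for all smooth cylindrical $u$,
$$\|Q^ku\|_{L^1(O_1)}\le C\big(\|u\|_{L^1(O_2)}+\|Q^{k+1}u\|_{L^1(O_2)}\big).$$

*Proof.* Choose $\psi\in\mathcal B(O_2)$ equal to $2$ on $O_1$. For $0<r\le1$, let $\|\cdot\|_{(r)}$ be the $L^1$ norm on $\{\psi>r\}$. Choose a smooth $\beta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,2/3]$ and to $1$ on $[1,\infty)$. Then $\chi_r=\beta(\psi/r)$ satisfies $|Q^*\chi_r|\le Kr^{-2}$, with $K$ independent of $r$.

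We use Kato's inequality. For smooth cylindrical $v$ and $v_\varepsilon=(v^2+\varepsilon^2)^{1/2}$, convexity gives $Qv_\varepsilon\le(v/v_\varepsilon)Qv$. Integrating against $\chi_r$ and letting $\varepsilon\to0$, we get, for $\lambda>0$,
$$\lambda\|v\|_{(r)}\le\|(\lambda+Q)v\|_{(r/2)}+Kr^{-2}\|v\|_{(r/2)}.$$
Take $\lambda=\Lambda r^{-2}$ and $v=(\lambda-Q)Q^{j-1}u$. Then
$$\|Q^ju\|_{(r)}\le\frac{2\Lambda+K}{r^2}\|Q^{j-1}u\|_{(r/2)}+\frac{r^2}{\Lambda}\|Q^{j+1}u\|_{(r/2)}+\frac K\Lambda\|Q^ju\|_{(r/2)}.$$

The numbers $A_j=\sup_{0<r\le1}r^{2j}\|Q^ju\|_{(r)}$ are finite and satisfy
$$A_j\le4^{j+1}\big((2\Lambda+K)A_{j-1}+\Lambda^{-1}A_{j+1}+K\Lambda^{-1}A_j\big).$$
Taking $\Lambda$ large gives $A_j\le\varepsilon A_{j+1}+C_{j,\varepsilon}A_{j-1}$ for every $\varepsilon>0$. By induction on $j$ and absorption, $A_j\le\varepsilon A_{j+1}+C'_{j,\varepsilon}A_0$ for every $\varepsilon>0$. The case $j=k$ proves the lemma. $\square$

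**Proof of Theorem 2.** Let $U\in\mathcal D'_L$, and let $F=QU$ be of class $\mathcal C^{0,p}$ near a point $z_0$. The assertion is local and $L=Q-\partial_t$. So we may assume that
$$U=\sum_{a,j\le k}\partial_t^aQ^jm_{aj}$$
on $\mathbb R\times G$, with $k\ge1$ and compactly supported measures $m_{aj}$.

Let $b_1(t)=\chi(t)t_+^k/k!$, where $\chi\in C_c^\infty(\mathbb R)$ has small support and equals $1$ near $0$. Then $\partial_t^ab_1$ is bounded for $a\le k$, and $\delta_0=\partial_t^{k+1}b_1+b_2$ with $b_2\in C_c^\infty(\mathbb R)$. Convolving in time, put $U_i=b_i*U$. Then
$$U=\partial_t^{k+1}U_1+U_2,\qquad U_i=Q^km_i,\qquad m_i=\sum_{a,j}E^{k-j}\big((\partial_t^ab_i)*m_{aj}\big).$$

Each $m_i$ is a Radon measure, and $Q^{k+1}m_i=b_i*F$ is continuous near $z_0$. Apply Lemma 10 to $\rho_l\star m_i$. It shows that $\rho_l\star U_i$ is bounded in $L^1$ near $z_0$, uniformly in $l$. Hence $U_i$ is a measure near $z_0$.

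Thus, near $z_0$, $U$ is a finite sum of time derivatives of measures. By §3.2, Proposition 8 applies with $\mathcal W=\mathcal W_0$. It shows that $U-E(\eta F)$ is of class $\mathcal C^{0,\infty}$ near $z_0$, for a suitable cutoff $\eta$. The formula $E(\eta F)(t)=\int_0^\infty H_r(\eta F)(t-r)\,dr$ shows that $E(\eta F)$ is of class $\mathcal C^{0,p}$. $\square$

## 8. Proof of Theorem 4

Translate time so that $0\in I$. Let $\Gamma=E\delta_{(0,e)}$, which is the measure $\mathbf 1_{t>0}\,dt\,d\mu_t$. It satisfies $Q\Gamma=0$ on $O_0=(I\times G)\setminus\{(0,e)\}$.

**Lemma 11.** Assume (P). If $W$ is a word and $W\Gamma$ is continuous on $O_0$, then $W$ is tame.

*Proof.* Fix $t_0>0$ in $I$. Testing against products of a function of $t$ and a function of $x$ shows that $(W\Gamma)(t,\cdot)=W\mu_t$ for $0<t\le t_0$. Hence $h=h_W$ is finite on $(0,\infty)$. Also, for every neighborhood $V$ of $e$,
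$$M_V:=1+\sup_{0<t\le t_0}\|W\mu_t\|_{L^2(G\setminus V)}<\infty.$$

Let $Z\ne0$ be one of the fields in a sum-of-squares expression for $\Delta_0$. On a block $\mathcal M$, the operator $\Delta_0$ is scalar and $-Z^2\le\Delta_0\le L$. Therefore
$$\|Z|_{\mathcal M}\|\le\sqrt{\lambda_n}\quad\text{for every }\phi_n\in\mathcal M.$$

Fix $0<\sigma<t\le t_0$ and define, for $z\in\mathbb C$,
$$\Phi(z)=\sum_{\mathcal M}\big\langle e^{zZ}W\mu_t^{\mathcal M},\,W\mu_t^{\mathcal M}\big\rangle.$$
By (1) and (2), $\Phi$ is entire, $\Phi(0)=h(t)^2$, and
$$|\Phi(z)|\le\sum_ne^{|z|\sqrt{\lambda_n}-2t\lambda_n}\|W\phi_n\|_2^2\le e^{|z|^2/(8\sigma)}h(t-\sigma)^2.\tag{7}$$
For real $s$, we have $\Phi(s)=\int\langle W\mu_t(x\exp sZ),W\mu_t(x)\rangle\,dx$.

In the slit disc $\{|z|<r\}\setminus[\delta r,r)$, let $\omega$ be the harmonic measure of the outer circle seen from $0$. It is independent of $r$, and it is $O(\sqrt\delta)$ by Beurling's estimate. Fix $\delta$ so that $\omega\le1/8$.

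Let $r>0$ be small enough that $\exp sZ\ne e$ for $0<s\le r$. By compactness, there is a neighborhood $V$ of $e$ with $V\cap V\exp sZ=\emptyset$ for all $s\in[\delta r,r]$. The Cauchy–Schwarz inequality then gives
$$|\Phi(s)|\le2M_V\,h(t)\qquad(\delta r\le s\le r).\tag{8}$$

The two-constants theorem bounds $\log|\Phi(0)|$ by the harmonic-measure average of the boundary bounds. With (7) and (8), it yields
$$h(t)^2\le\big(2M_Vh(t)\big)^{1-\omega}\big(e^{r^2/(8\sigma)}h(t-\sigma)^2\big)^\omega.$$
So $g=\log^+h$ satisfies
$$g(t)\le\log(2M_V)+\frac{r^2}{\sigma}+\frac14\,g(t-\sigma)\qquad(0<\sigma<t\le t_0).$$

Iterate this with successive steps $\sigma_j=2^{-j-2}t$, $j\ge0$. All the times stay above $t/2$, where $g\le g(t/2)<\infty$, so the remainder tends to zero. We obtain
$$g(t)\le\tfrac43\log(2M_V)+8r^2/t.$$
Thus $\limsup_{t\to0}tg(t)\le8r^2$. Since $r$ is arbitrarily small, $W$ is tame. $\square$

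**Proof of Theorem 4.** In case (a), both $\Gamma$ and $\Delta\Gamma$ belong to $\mathcal T'_{\Delta,L}$ and are annihilated by $Q$ on $O_0$. They are therefore continuous there. By Lemma 11, the identity and $\Delta$ are tame. Since $\Theta(2t)\le2h_1(t)^2+h_\Delta(t)^2$, condition (H) follows.

In case (b), $\Gamma$ is continuous on $O_0$. In case (c), every $W\Gamma$ is continuous on $O_0$. Lemma 11 gives both conclusions. $\square$

## 9. Proof of Theorem 5

Put $\Delta=-\partial_\theta^2-\sum a_n^2(X_n^2+Y_n^2+Z_n^2)$, so that $L\le\Delta$. The identities
$$a_nZ_n=\frac1n[a_nX_n,nY_n],\qquad a_nY_n=-\frac1{na_n}\big[a_nX_n,[a_nX_n,nY_n]\big]$$
give (R) with $r=3$.

In the spin-$j$ representation of $SU(2)$ we have $-(X^2+Y^2+Z^2)=j(j+1)$ and $-Z^2\le j^2$. Hence $-(X^2+Y^2)\ge j$. On the block with circle frequency $\pm m$ and spins $(j_n)$, the eigenvalues $\lambda$ of $L$ and $\kappa$ of $\Delta$ therefore satisfy
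$$\lambda\ge m^2+\sum n^2j_n,\qquad\kappa=m^2+\sum a_n^2j_n(j_n+1).\tag{9}$$
Since $\sum_{k\ge0}(k+1)^2q^k\le(1-q)^{-4}$ for $0\le q<1$,
$$\log\operatorname{Tr}e^{-tL}\le\log\sum_{m\in\mathbb Z}e^{-tm^2}-4\sum_{n\ge1}\log(1-e^{-tn^2/2})=O(t^{-1/2}).$$
So (CK∗) holds.

**(a)** By (9), $j_n\ne0$ forces $n\le\sqrt{2\lambda}$, and
$$\kappa\le\lambda+\lambda(\lambda+1)\max_{n\le1+\sqrt{2\lambda}}a_n^2.$$
If $\log a_n=o(n)$, this gives (M). Lemma 6 and Theorem 1(b) apply, and $\mathcal T'_L\subset\mathcal T'_{\Delta,L}$.

**(b)** We separate variables, in the spirit of [10]. Choose $0<\delta<1$ and an infinite set $\mathcal N$ with $a_n\ge e^{3\delta n}$ for $n\in\mathcal N$. Put
$$f_n(x)=\langle\operatorname{Ad}(x_n)X_n,X_n\rangle,$$
where $X_n,Y_n,Z_n$ are taken orthonormal. These functions are mutually orthogonal and have the same nonzero $L^2$ norm. The bracket relations give
$$X_nf_n=0,\quad Y_n^2f_n=Z_n^2f_n=-f_n,\quad Y_nX_n^2Y_nf_n=f_n,\quad|X_nY_nf_n|\le1.$$

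Let $\omega_n=(n^2+c_n^2)^{1/2}\le2n$, so that $L(e^{\omega_n\theta}f_n)=0$ for $|\theta|<1$. Choose $\chi\in C_c^\infty(-\delta,\delta)$ equal to $1$ on $[-\delta/2,\delta/2]$, and set
$$U=\chi(\theta)\sum_{n\in\mathcal N}e^{\omega_n\theta}f_n.$$
For $\phi\in\mathcal B(G)$, integration by parts gives
$$\Big|\int\chi e^{\omega_n\theta}f_n\,\phi\Big|=\Big|\int\chi e^{\omega_n\theta}(X_nY_nf_n)(X_nY_n\phi)\Big|\le\frac{Ce^{2\delta n}}{na_n}\|\nabla_L^2\phi\|_\infty.$$
These bounds are summable over $\mathcal N$. So $U\in\mathcal T'_L$, and $LU=0$ on the strip $\{|\theta|<\delta/2\}$.

Take a nonzero $b\ge0$ in $C_c^\infty(0,\delta/2)$. The numbers $U(b(\theta)f_n)$, $n\in\mathcal N$, are bounded away from zero. If $U$ were continuous on the strip, they would be square summable by Bessel's inequality. Hence $U$ is not continuous there. $\square$
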